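\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbf H}
\newcommand{\Rn}{\mathcal R}
\newcommand{\Gl}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Dil}{Dil}

\title[Hyperbolicity of renormalization]{A short proof of hyperbolicity of renormalization of critical quasicircle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lim proved that renormalization of critical quasicircle maps with periodic rotation number has a hyperbolic fixed point with one unstable direction. Most of his proof is a study of the transcendental dynamics of maps on the unstable manifold. We prove the whole theorem within rational dynamics. By Runge's theorem, an infinitesimal perturbation of a rational model near its invariant curve can be approximated by perturbations with poles only at the two superattracting fixed points. Up to one parameter, these are quasiconformal deformations, and renormalization contracts them.
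\end{abstract}

\maketitle

\section{Introduction}

A quasicircle is the image of a round circle under a quasiconformal homeomorphism of the sphere. We study the following maps.

\begin{definition}
A \emph{critical quasicircle map} is a holomorphic map $f$, defined near a quasicircle $\Hq_f\subset\C$, which restricts to an orientation-preserving homeomorphism of $\Hq_f$ and has a single critical point on it. It is \emph{$(d_0,d_\infty)$-critical} if a point near the critical value on the bounded (resp.\ unbounded) side of $\Hq_f$ has $d_0$ (resp.\ $d_\infty$) preimages near the critical point on the same side.
\end{definition}

Throughout, we fix $d_0,d_\infty\ge2$, put $d=d_0+d_\infty-1$, and fix an irrational $\theta\in(0,1)$ with periodic continued fraction. We call a map \emph{rotational} if it is a $(d_0,d_\infty)$-critical quasicircle map with rotation number $\theta$.

\subsection{Critical circle maps and Siegel maps}
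When the curve is a round circle, convergence of renormalization is due to de Faria and de Melo \cite{dFdM} and hyperbolicity to Yampolsky \cite{Y03}. When one criticality equals one, the curve bounds a rotation domain. For Siegel disks, McMullen \cite{McM98} proved convergence, and Dudko, Lyubich and Selinger \cite{DLS} proved hyperbolicity by extending the maps on the unstable manifold to transcendental maps. That method remains central to the subject; see \cite{DLL}.

For general $(d_0,d_\infty)$, Lim constructed rational examples \cite{Lim23a}, proved rigidity and convergence \cite{Lim23b}, and then proved hyperbolicity \cite{Lim24}. We use the first two papers, as \cite{Lim24} does. We use no result of \cite{Lim24}.

\subsection{The main result}
Lim's operator acts on \emph{coronas}, which are maps $U\to V$ between nested annuli that become branched coverings after cutting along an arc (Definition \ref{def:corona}). A corona is rotational if it is rotational with its curve in $U$.

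\begin{thmx}[Lim \cite{Lim24}]\label{main}
There is a corona renormalization operator $\Rn:(\mathcal U,f_*)\to(\mathcal B,f_*)$ such that:
\begin{enumerate}
\item $\mathcal B$ is a Banach analytic manifold of $(d_0,d_\infty)$-critical coronas, and $\mathcal U\subset\mathcal B$ is open;
\item $\Rn$ is compact and analytic, $f_*$ is its only fixed point, and $f_*$ is hyperbolic;
\item the local stable manifold is the set of rotational coronas in $\mathcal U$;
\item the local unstable manifold has dimension one.
\end{enumerate}
\end{thmx}

\subsection{Passing to rational dynamics}
In \cite{Lim24}, item (4) rests on transcendental extensions, their external structure, the rigidity of their escaping sets, and a Fatou--Julia theory for them. We replace all of this by Lemma \ref{lem:runge}, which is Runge's theorem followed by one $\bar\partial$-equation. It shows that a rational model $F$ has at most one direction that is not contracted. An elementary surgery lifts every perturbation of a renormalization of $F$ to a perturbation of $F$, so the same bound holds at $f_*$. As this bound comes first, Lyubich's original Small Orbits Theorem suffices to exclude a neutral eigenvalue.

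Several ingredients are borrowed. The construction of a corona from external rays, its transfer to the fixed commuting pair, and the use of parameter rigidity to find an unstable direction follow \cite{Lim24}. Analytic gluing goes back to \cite{Y03}. The $\bar\partial$-equation is a form of infinitesimal straightening \cite{DH85,L99}. Density arguments have been used to pass from polynomial-like to analytic unimodal maps; compare \cite{ALM,dFdMP}. Section \ref{sec:stable} combines Thurston's iteration \cite{DH93} with the moment expansion known as Khas'minskii's lemma \cite{Kh}.

\subsection{Outline}
Section \ref{sec:prelim} states the quoted results and Section \ref{sec:operator} constructs the operator. Section \ref{sec:rot} relates its bounded orbits to rotational maps. Section \ref{sec:hyp} proves hyperbolicity and item (4). Section \ref{sec:stable} is needed only for one inclusion in item (3): all rotational coronas in a \emph{fixed} neighborhood of $f_*$ are stable. In \cite{Lim24} this is deduced from the convergence theorem of \cite{Lim23b}. The version we quote allows constants that depend on the map, so we prove the inclusion directly.

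\section{Preliminaries}\label{sec:prelim}

\subsection{Return times}
Write $c_0(f)$ for the critical point of $f$ and $c_j(f)=f^j(c_0(f))$. A rotational map is conjugate on its curve to the rotation by $\theta$ \cite{Pe04}. The conjugacy to $\mathbb R/\mathbb Z$ with $c_1\mapsto0$ assigns a \emph{position} to each point of the curve. Lengths of arcs, and the words left and right, refer to positions.

Let $p$ be an even period of $\theta$, let $q_n$ be the denominators of its convergents, and set
\[
e_n=q_{np-1},\qquad b_n=q_{np},\qquad a_n=b_n+e_n .
\]
Then $e_n<b_n$, and for some $\tau\in(0,1)$,
\begin{equation}\label{eq:times}
e_n\theta\equiv-\tau^n,\qquad b_n\theta\equiv\tau^n\theta\pmod 1,\qquad \tau^n(b_n+e_n\theta)=1 .
\end{equation}
An arc $I$ of length $\tau^n$ splits into a left part $I_b$ with first return time $b_n$ and a right part $I_a$, of length $\tau^n\theta$, with first return time $a_n$. Gluing the ends of $I$ by $f^{e_n}$ turns the return map into the rotation by $\theta$. We often drop the index $n$.

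\subsection{Quoted results}
For $v\in\C^*$, let $F_v=vF_1$ be the unique rational map of degree $d$ that has critical points $0,1,\infty$ of local degrees $d_0,d,d_\infty$, fixes $0$ and $\infty$, and sends $1$ to $v$.

\begin{theorem}[\cite{Lim23a,Lim23b}]\label{thm:model}
There is exactly one $v_*$ such that $F:=F_{v_*}$ is rotational with a curve $\Hq$ separating $0$ from $\infty$. The Fatou set of $F$ is the union of the basins of $0$ and $\infty$. The Julia set $J(F)$ carries no invariant line field.
\end{theorem}

Spreading a line field over grand orbits gives the first of the following facts. The second is \cite[Theorem 3.9]{McM94}.
\begin{itemize}
\item[(J1)] An invariant measurable conformal structure on a forward invariant subset of $J(F)$ is standard almost everywhere.
\item[(J2)] Almost every orbit in $J(F)$ converges to $\Hq$.
\end{itemize}

\begin{theorem}[{\cite[Theorem F]{Lim23b}}]\label{thm:rigid}
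Any two rotational maps are conjugate near their curves by a quasiconformal map $h$ that is $C^{1+\alpha}$-conformal on the curve for some $\alpha>0$. In particular, $h(c_1+z)=h(c_1)+h'(c_1)z+O(|z|^{1+\alpha})$ with $h'(c_1)\ne0$.
\end{theorem}

\begin{theorem}[{\cite[\S7]{Lim23b}}]\label{thm:pair}
There is a $(d_0,d_\infty)$-critical commuting pair with rotation number $\theta$ that is conjugate to its own $p$-th pre-renormalization by a linear contraction.
\end{theorem}

Gluing this pair gives a rotational map $f_\circ$ and a contracting conformal germ at $c_0$ that scales the curve by $\tau$ in positions. For large $n$ the germ conjugates $f_\circ^{b_n}$ to $f_\circ^{b_{n+1}}$. Hence it preserves the fibers of $f_\circ$ and descends to a germ at $c_1$. After linearizing that germ, we have a coordinate in which
\begin{equation}\label{eq:self}
c_1(f_\circ)=0,\text{ and $z\mapsto\mu z$ preserves the curve and multiplies positions by $\tau$,}
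\end{equation}
where $0<|\mu|<1$.

\begin{theorem}[Small Orbits Theorem \cite{L99}]\label{thm:small}
Let $R$ be an analytic germ at a fixed point $0$ of a complex Banach space, which factors through a compact inclusion of Banach spaces. Suppose the spectrum of $DR(0)$ lies in the closed unit disk and meets the unit circle. Then every neighborhood of $0$ contains a forward orbit with $\frac1k\log\|R^kx\|\to0$.
\end{theorem}

We also use the following standard fact, proved by differentiating in $\bar t$. If $u_t,w_t$ are quasiconformal and depend holomorphically on $t$, and $A_t\circ u_t=w_t\circ B$ with $A_t$ and $B$ holomorphic, then $A_t$ depends holomorphically on $t$.

\section{Corona renormalization operator}\label{sec:operator}

\subsection{Coronas and pre-coronas}

\begin{definition}\label{def:corona}
A \emph{$(d_0,d_\infty)$-critical corona} is a holomorphic map $f:U\to V$ with a single critical point, together with an arc $\gamma_1$ joining the two boundary components of $V$, such that:
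\begin{enumerate}
\item $U\Subset V$ are annuli bounded by Jordan curves, and $U$ is essential in $V$;
\item the preimage of $\gamma_1$ in $\overline U$ misses $\gamma_1$ and consists of pairwise disjoint arcs: a crosscut $\gamma_0$ of $U$, $2d_0-2$ arcs in the inner boundary, and $2d_\infty-2$ arcs in the outer boundary;
\item $f:U\setminus\gamma_0\to V\setminus\gamma_1$ is a branched covering of degree $d$.
\end{enumerate}
\end{definition}

The curve of a rotational corona is essential in $U$. Otherwise $f$ would be univalent on the disk it bounds, by the argument principle, contrary to $d_0\ge2$.

A \emph{pre-corona of level $n$} for a map $g$ consists of a closed topological rectangle $S$, with left and right sides $\beta^-$ and $\beta^+$, and two adjacent closed subrectangles $U_b,U_a$ that together join $\beta^-$ to $\beta^+$. We require the following.
\begin{itemize}
\item The map $g^e$ is univalent near $\beta^+$ and maps it onto $\beta^-$. Gluing by $g^e$ defines a projection $\pi$ from $S$ onto a closed annulus.
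\item The maps $g^r:U_r\to S$, $r\in\{a,b\}$, are first return maps to $S$. They project to a corona with $\gamma_1=\pi(\beta^\pm)$, called a \emph{renormalization} of $g$.
\item The \emph{tiles} $g^j(U_r)$, $0\le j<r$, have disjoint interiors and form a closed annulus $\Delta$.
\end{itemize}

Let $f$ be rotational and let $B$ be a Jordan domain meeting $\Hq_f$ in an arc. By a \emph{pullback} of $B$ we mean the component of some $f^{-j}(B)$ that meets $\Hq_f$. Its \emph{base} is its intersection with $\Hq_f$.

\begin{lemma}\label{lem:pre}
Let $f$ be rotational.
\begin{enumerate}
\item All pullbacks of a sufficiently small neighborhood of $c_1$ are uniformly small.
\item Every neighborhood of $c_1$ contains a pre-corona with $c_1\in\operatorname{int}U_b$, whose rectangle $S$ meets $\Hq_f$ in an arc of length $\tau^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:rigid} we may take $f=F$. Let $A_\bullet$ be the immediate basin of $\bullet\in\{0,\infty\}$. Douady--Ghys surgery on the opposite side of $\Hq$ gives a unicritical polynomial of degree $d_\bullet$ whose critical point lies on the boundary of a bounded type Siegel disk \cite[\S2]{Lim23a}. Such polynomials have locally connected Julia sets \cite[Main Theorem]{WYZZ}. So the B\"ottcher parametrization of $A_\bullet$ extends continuously to the closed disk, and a ray of $A_\bullet$ lands at every $x\in\Hq$. The ray is unique if $x$ is not precritical. Indeed, two rays would cut off a sector whose forward images never contain the critical point, so their angular widths would grow like $d_\bullet^{\,j}$.

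For an arc $J\subset\Hq$ with endpoints outside the grand orbit of $c_0$, let $\Sigma(J,\ell)$ be the rectangle around $J$ bounded by the four rays landing at its ends and the two equipotentials of level $\ell$. It shrinks to $x$ when $\ell\to0$ and $J$ tends to a point $x$ that is not precritical. A pullback of $\Sigma(J,\ell)$ with base $J'$ lies in $\Sigma(J',\ell)$, since it cannot cross the boundary of that rectangle.

(1) Take rectangles $\Sigma(J_i,\ell_i)$ shrinking to $c_1$, and pullbacks $Y_i$ of them with bases tending to some $x$. Choose $t$ such that $F^t(x)$ is not precritical. We may assume the pullbacks have length greater than $t$. Then $F^t(Y_i)$ shrinks to $F^t(x)$, so $Y_i$ shrinks to $x$.

(2) Take $n$ large and $I=[s-\tau^n,s]$ with $\tau^n\theta<s<\tau^n$ and endpoints outside the grand orbit of $c_0$. In each $A_\bullet$, join the point of potential $\ell$ on the right ray to the point of potential $d_\bullet^{\,e}\ell$ on the left ray by a segment in logarithmic B\"ottcher coordinates. These two segments and the four rays bound a rectangle $S$, which is small when $\ell$ is small. The map $F^e$ sends $\beta^+$ onto $\beta^-$.

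Let $W$ be the closed pullback of $S$ by $F^b$. No intermediate pullback contains $c_1$, so $F^b:W\to S$ has degree $d$ and one critical point. The potential on $W$ is at most $d_\bullet^{\,e-b}\ell<\ell$. The arc $\beta^-$ cuts $W$ into $U_b=W\cap S$ and a piece with base $F^e(I_a)$. That piece pulls back univalently by $F^e$ to a set $U_a\subset S$.

The projection therefore turns $W$ into an annulus $U\Subset V$, by identifying the two preimages of $\beta^\pm$ that cross $\Hq$. The other $2d-2$ preimages lie on $\partial U$, with $2d_\bullet-2$ of them on the side of $\bullet$. So the quotient is a corona. Each tile lies between the rays landing at the ends of its base, and the bases tile $\Hq$. This gives the remaining properties.
\end{proof}

\subsection{The fixed point}
Fix a very small pre-corona $P=(S,U_a,U_b)$ of $f_\circ$, of level $n_0$, in the coordinate \eqref{eq:self}. Embed a slightly larger quotient annulus in $\C$, keeping the inner side inside, so that $\pi(0)=0$. The renormalization is a rotational corona $f_*:U\to V$, with curve $\Hq_*$, which extends to a neighborhood of $\overline U$.

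\begin{lemma}\label{lem:fixed}
For all large $n$, the map $z\mapsto\pi(\mu^nz)$ carries $P$ to a pre-corona of $f_*$ of level $n$ and conjugates the corresponding iterates. The diameters of its tiles tend to zero as $n\to\infty$.
\end{lemma}

\begin{proof}
On the curve, $z\mapsto\mu z$ conjugates the iterate of $f_\circ$ that shifts positions by a small amount $t$ to the iterate that shifts them by $\tau t$. By the identity theorem it does so off the curve as well. All pullbacks of the sets $\mu^jS$ are small, by Lemma \ref{lem:pre}(1). So multiplication by $\mu$ takes each pullback of $\mu^jS$ lying near $0$ to the corresponding pullback of $\mu^{j+1}S$.

Conversely, a tile of $\mu^{j+1}P$ that meets $\mu^{j+1}S$ lies near $0$, so it is the image of a tile of $\mu^jP$. Thus the tiles meet the central rectangle in the same pattern at both levels. The incidence of any two tiles is decided by iterating until one of them reaches that rectangle. By induction, $\mu^jP$ is a pre-corona of level $n_0+j$.

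The germ $z\mapsto\pi(\mu^{n_0}z)$ from $f_\circ$ to $f_*$ preserves positions, and the same argument transfers $\mu^{n-n_0}P$ to $f_*$ for large $n$. The tiles shrink by Lemma \ref{lem:pre}(1).
\end{proof}

The same proof applies to a slightly enlarged rectangle. So the lemma holds on fixed neighborhoods of $U_a$, $U_b$ and $\beta^+$, and on the neighborhood of $U_r$ the iterates before the return time $r$ are univalent.

Let $\zeta_*=(f_\circ^a,f_\circ^b,f_\circ^e)$ be the triple of maps of $P$ on these neighborhoods, and let $\xi=f_\circ^b(0)$. For a unicritical map $g$, define, whenever it makes sense,
\[
\zeta_n(g)=\Lambda_n^{-1}\circ(g^{a_n},g^{b_n},g^{e_n})\circ\Lambda_n,\qquad \Lambda_n(z)=c_1(g)+\pi(s_nz),
\]
where the small number $s_n$ is determined by $\Lambda_n(\xi)=c_{1+b_n}(g)$. Then $\zeta_n(f_*)=\zeta_*$. If $g$ is rotational, the conjugacy of Theorem \ref{thm:rigid}, read in the charts $\Lambda_n$, is $\id+O(|\mu|^{\alpha n})$ on bounded sets. Hence
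\begin{equation}\label{eq:conv}
\zeta_n(g)\to\zeta_*\quad\text{exponentially fast, for every rotational $g$.}
\end{equation}

We measure triples in the sup norm. Conjugating by a map close to the identity slightly shrinks their domains. This will happen a bounded number of times before a renormalization restores them. We therefore fix finitely many nested domains in advance, use the smallest for the gluing below, and do not record which one is meant.

\subsection{The operator}
Choose an annulus $\tilde U$ slightly larger than $U$. Let $\mathcal B$ be the set of bounded holomorphic maps on $\tilde U$ that are close to $f_*$ and have a critical point of local degree $d$ near $c_0(f_*)$. It is a Banach analytic manifold, cut out by the independent equations $g^{(j)}(c)=0$, $1\le j\le d-2$, where $c$ is the simple zero of $g^{(d-1)}$ near $c_0(f_*)$. As $f_*$ has no critical points on $\partial U$, lifting $\partial V$ and $\gamma_1$ makes each $g\in\mathcal B$ a corona with the same $V$ and $\gamma_1$.

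Let $\zeta$ be a triple of iterates close to $\zeta_*$, and let $E$ and $E_*$ be their third components. Put
\[
h=\id+\chi\cdot(E\circ E_*^{-1}-\id),
\]
where $\chi$ is a fixed smooth cutoff supported near $\beta^-$ and equal to $1$ on a smaller neighborhood of $\beta^-$. Then $h\circ E_*=E\circ h$ near $\beta^+$, and $h$ is conformal near both sides. So its Beltrami coefficient descends under $\pi$ to a neighborhood of $\overline V$. Extend it by zero and let $w$ be the solution fixing $0,1,\infty$. The map $\pi_\zeta=w\circ\pi\circ h^{-1}$ is holomorphic near $S$, depends analytically on $E$, and satisfies $\pi_\zeta\circ E=\pi_\zeta$ and $\pi_\zeta(0)=0$. It projects the first two components of $\zeta$ to a map $\Gl(\zeta)\in\mathcal B$, and $\Gl(\zeta_*)=f_*$. Define
\[
\Rn_n=\Gl\circ\zeta_n .
\]

Replacing $p$ by a multiple does not change $\zeta_*$, $\pi$ or $\Gl$. We may therefore assume that Lemma \ref{lem:fixed} holds for all $n\ge1$, and that $|\mu|$ and the tiles of level one are as small as we need. Our operator is
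\[
\Rn=\Rn_1 .
\]
It is analytic and fixes $f_*$. It is defined for all unicritical maps close to $f_*$ on a thin annulus around $\Hq_*$. Its values extend to an annulus larger than $\tilde U$, so it factors through a compact inclusion. Pulling back the corona structure of $\Rn g$ gives a pre-corona of $g$, because tiles touch only along iterates of the sides, and these contacts persist under perturbation. Thus $\Rn$ is a compact analytic corona renormalization operator.

\section{Rotational coronas}\label{sec:rot}

\begin{lemma}\label{lem:bounded}
If the whole forward orbit of $g$ under $\Rn$ stays sufficiently close to $f_*$, then $g$ is rotational and $\Hq_g$ is close to $\Hq_*$.
\end{lemma}

\begin{proof}
Write $c_j=c_j(f_*)$. Each point of $\Hq_*$ lies in a tile of level one, so it has the form $\Theta(y)$ with $y\in\Hq_*$ and
\[
\Theta=f_*^j\circ\Lambda_1\circ\pi^{-1},
\]
where $j$ is less than the return time. This map is univalent on $\mathbb D(y,2\eta)$, with $\eta$ independent of $p$. Since tiles are small, $|\Theta'|\le\frac14$ on $\mathbb D(y,\eta)$. It matches the points of the critical orbit in this disk with those in its image.

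The same formula for $g$, with its own chart and gluing map, defines a nearby map $\Theta_g$. As long as the critical orbit of $\Rn g$ follows that of $f_*$,
\[
\Theta(c_i)=c_l\quad\Longrightarrow\quad\Theta_g(c_i(\Rn g))=c_l(g).
\]
Each $l>1$ occurs here with some $i<l$. Let $\delta=\sup_k\|\Rn^kg-f_*\|$. Induction on $l$, for all $k$ at once, shows that the maps $\iota_k:c_l\mapsto c_l(\Rn^kg)$ are within $C\delta$ of the identity.

Let $J\subset\Hq_*$ be a short arc with ends on the critical orbit. Apply inverses of the maps $\Theta$ until its diameter first exceeds a fixed number $\eta_0\ll\eta$, say after $k$ steps. On $J$, the map $\iota_0$ is the composition of these $k$ inverses, then $\iota_k$, and then the $k$ corresponding maps $\Theta_{\Rn^ig}$. If $C\delta\ll\eta_0$, then $\iota_k$ changes the diameter of the magnified arc, and the distance between its ends, by bounded factors. The last composition is univalent on a disk of radius $\eta/2$ and contracts by at least $2^{-k}$. By Koebe's theorem, the diameter of $\iota_0(J)$ is $O(2^{-k})$ and is comparable to the distance between its ends, which is positive.

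Hence $\iota_0$ extends to a conjugacy from $\Hq_*$ onto a Jordan curve of bounded turning, that is, a quasicircle. It is uniformly close to $\Hq_*$, so counting the preimages of a point on each side shows that the criticalities are unchanged.
\end{proof}

Let $E^{cu}$ be the spectral subspace of $D\Rn(f_*)$ for the eigenvalues of modulus at least one. It is finite-dimensional. By the strong stable manifold theorem \cite{HPS}, the maps whose orbits stay near $f_*$ and converge to it exponentially form a local analytic manifold
\[
\W=\Xi^{-1}(0),
\]
where $\Xi$ is an analytic submersion to $E^{cu}$. Near $f_*$ we have $\Rn^{-1}(\W)=\W$, and $D\Rn$ is injective on the normal bundle of $\W$. By Lemma \ref{lem:bounded}, maps in $\W$ are rotational.

Membership in $\W$ can be read off from the triples. Put
\[
\rho_n(g)=\sup_{k\ge n}\|\zeta_k(g)-\zeta_*\| .
\]
For rotational $g$, we have $\rho_n(g)\to0$ by \eqref{eq:conv}.

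\begin{lemma}\label{lem:compare}
Let $g$ be rotational.
\begin{enumerate}
\item If $\rho_n(g)$ is small, then $\Rn_ng\in\W$.
\item If $\zeta_n(g)$ is close to $\zeta_*$ and the orbit of $\Rn_ng$ stays close to $f_*$, then $\rho_n(g)$ is small.
\item Smallness of $\rho_n$ persists under conjugacies that are close to the identity and have dilatation close to one.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, as long as the orbit stays near $f_*$,
\begin{equation}\label{eq:corr}
\Rn^k\Rn_ng=\Gl(\hat\zeta_k),\qquad\hat\zeta_k=\omega_k^{-1}\circ\zeta_{n+k}(g)\circ\omega_k ,
\end{equation}
where $\omega_k$ is conformal on a fixed large disk, fixes $0$ and $\xi$, and $\omega_0=\id$.

Indeed, put $\hat\zeta_{k+1}=\zeta_1(\Gl(\hat\zeta_k))$. Since the tiles of level one are small, this triple lifts to iterates of $\hat\zeta_k$. Also, $\zeta_{n+k+1}(g)$ consists of the same iterates of $\zeta_{n+k}(g)$, rescaled linearly. Comparing the two charts gives
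\[
\omega_{k+1}(z)=\xi\,\frac{u(sz)}{u(s\xi)},\qquad u=\omega_k\circ\pi_{\hat\zeta_k}^{-1}\circ\pi,
\]
with $s$ close to $\mu$. The map $u$ is defined on a fixed disk about $0$ and fixes $0$. By Cauchy's estimate,
\[
\|\omega_{k+1}-\id\|\le C|\mu|\bigl(\|\omega_k-\id\|+\|\hat\zeta_k-\zeta_*\|\bigr),
\]
where $C$ does not depend on $p$. Moreover, $\hat\zeta_k$ and $\zeta_{n+k}(g)$ differ by $O(\|\omega_k-\id\|)$. As $|\mu|$ is small, we obtain
\[
\|\omega_{k+1}-\id\|\le\tfrac12\|\omega_k-\id\|+\|\zeta_{n+k}(g)-\zeta_*\| .
\]
If $\rho_n(g)$ is small, induction keeps the orbit near $f_*$, and \eqref{eq:conv} gives exponential convergence. This is (1). Under the hypotheses of (2), all $\hat\zeta_k$ are close to $\zeta_*$. By the first inequality all $\omega_k$ are close to the identity, and (2) follows from \eqref{eq:corr}.

For (3), read the conjugacy in the charts $\Lambda_k$. It fixes $0$ and $\xi$. It is close to the identity for bounded $k$ by continuity, and for large $k$ because it has small dilatation on a very large disk.
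\end{proof}

\section{Hyperbolic renormalization fixed point}\label{sec:hyp}

\subsection{The rational model}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:runge}
Let $A$ be a thin closed annular neighborhood of $\Hq$, and let $l$ be large. On the space of unicritical maps near $F$ on $A$, the differential $T$ of $\Xi\circ\Rn_l$ at $F$ has rank at most one.
\end{lemma}

\begin{proof}
A tangent vector has the form $F'u+cF$, with $c\in\C$ and $u$ holomorphic near $A$. Indeed, after subtracting a multiple of $F$ it vanishes to order $d-1$ at the critical point. The map $T$ is continuous in the sup norm on $A$. By Runge's theorem, it suffices to show that $T(F'u)\in\C\cdot T(F)$ when $u$ is a Laurent polynomial.

Regard $u$ as a vector field, and cut it off near $0$ and $\infty$ to get a smooth field $\tilde u$ on the sphere. Then $\bar\partial\tilde u$ is supported on two annuli in the basins, which any orbit visits a bounded number of times. Hence
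\[
\nu=-\sum_{j\ge0}(F^j)^*\,\bar\partial\tilde u
\]
is a bounded Beltrami differential with $F^*\nu-\nu=\bar\partial\tilde u$. In particular, $\nu$ is invariant near $A$.

Let $w_t$ be the quasiconformal map with coefficient $t\nu$ fixing $0,v_*,\infty$, and let $\alpha$ be its derivative at $t=0$, so that $\bar\partial\alpha=\nu$. The field $\alpha$ vanishes at the three critical values and has modulus of continuity $r\log(1/r)$. So $F^*\alpha$ is continuous and vanishes at the critical points. The field $F^*\alpha-\alpha-\tilde u$ is therefore holomorphic on the sphere and vanishes at $0$ and $\infty$. It equals $\lambda z\,\partial_z$ for some $\lambda\in\C$.

Let $\check F_t$ be the conjugate of $F$ by $e^{\lambda t}w_t$. It is holomorphic on $A$, and there
\[
\frac{d}{dt}\check F_t\Big|_{t=0}=\alpha\circ F-F'\alpha+\lambda F-\lambda zF'=F'u+\lambda F .
\]
By Lemma \ref{lem:compare}(3) and (1), $\Rn_l\check F_t\in\W$ for small $t$. Thus $T(F'u)=-\lambda T(F)$.
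\end{proof}

\subsection{Anti-renormalization}
Fix a large $n$ and put $f_1=\Rn_nF\in\W$. The conjugacy of Theorem \ref{thm:rigid} carries the level $n$ pre-corona of $f_*$ to a pre-corona of $F$. From now on, $S,U_a,U_b,\Delta$ refer to this pre-corona, and $\pi_1$ is its gluing map. The conjugacy descends to a quasiconformal conjugacy $\Psi$ from $f_*$ to $f_1$, defined near $\overline U$ and close to the identity. We give $f_1$ the transported corona structure, with domain $U_1$. Let $L\subset J(F)$ be the compact set of points whose orbits stay in $\Delta$.

\begin{lemma}\label{lem:anti}
Every unicritical holomorphic map $g$ close to $f_1$ near $\overline{U_1}$ is a renormalization of a quasiregular map $G$ of the sphere with the following properties.
\begin{enumerate}
\item $G$ fixes $0$ and $\infty$, and has the same critical points and local degrees as $F$.
\item $G$ is holomorphic outside a fixed compact set $K$ disjoint from $L\cup\{0,\infty\}$. The gluing map is conformal near $L$.
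\item As $g\to f_1$, we have $G\to F$ uniformly, $\Dil G\to1$, and the gluing map tends to $\pi_1$. Near $\Hq$, the map $G$ depends holomorphically on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an affine conjugacy, $g$ has the same critical point and critical value as $f_1$. Then $g=f_1\circ k$ with $k$ conformal and close to the identity.

Let $\gamma$ be the part of the arc $\gamma_1$ of $f_1$ that lies in $\overline{U_1}$. It misses $f_1(\gamma)$, the critical point and the critical value. Let $w=\id+\chi\cdot(k^{-1}-\id)$, where $\chi$ is a cutoff equal to $1$ near $\gamma$ and supported close to $\gamma$. Then $w^{-1}\circ g\circ w$ equals $f_1$ near $\gamma$. So it has the form $f_1\circ\kappa$, where $\kappa$ is a diffeomorphism close to the identity and equal to it near $\gamma$. Cut $\kappa$ off outside a neighborhood of $\overline{U_1}$, lift it to the interior of $S$, and extend it by the identity to a diffeomorphism $\tilde\kappa$ of the sphere. The first return map of $G_0=F\circ\tilde\kappa$ to $S$ projects to $g$ under $w\circ\pi_1$.

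Let $\sigma$ be the pullback of the standard conformal structure by $w\circ\pi_1$ on $S$. Extend it by pulling back under the first entry map of $F$ to $S$, and make it standard on orbits that never enter. It is $G_0$-invariant outside $S$. Near $L\cap S$ we have
\[
F^*\sigma=(w\circ f_1\circ\pi_1)^*(\text{standard}).
\]
This is clear where $F^a$ or $F^b$ lands in $S$. Where it narrowly misses $S$, both sides are standard, because $w$ is conformal near $\gamma\cup f_1(\gamma)$. Pulling back by $\tilde\kappa$ and using that $g$ is holomorphic gives $G_0^*\sigma=\sigma$ near $L$.

Let $\Phi$ straighten $\sigma$ and fix $0,1,\infty$, and set $G=\Phi\circ G_0\circ\Phi^{-1}$. The structure $\sigma$ depends holomorphically on $g$ and tends uniformly to the standard one. Outside $S$ we have $G\circ\Phi=\Phi\circ F$, so $G$ depends holomorphically on $g$ there. By the identity theorem it does so on a whole neighborhood of $\Hq$. The other assertions are immediate.
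\end{proof}

Any corona structure of $g$ close to that of $f_1$ lifts to a pre-corona of $G$.

\begin{lemma}\label{lem:lift}
Let $G$ be as in Lemma \ref{lem:anti}, or let $G=F_v$ with $v$ close to $v_*$. If its renormalization $g$ is a rotational corona, then $G$ is rotational and $\Hq_G$ separates $0$ from $\infty$.
\end{lemma}

\begin{proof}
The only preimage of $\gamma_1$ in the open domain of $g$ is $\gamma_0$. So $g$ identifies $\Hq_g$ near $\gamma_0$ with $\Hq_g$ near $\gamma_1$. Lifting $\Hq_g$ to $S$ and spreading it over the tiles therefore gives a compact set $\Hq_G$ that is locally a quasiarc. The map $G$ acts on it as a homeomorphism, with the same criticalities as $g$.

View $S$ as a fundamental domain in the universal cover of the annulus, and lift the position on $\Hq_g$ to a real function $x$. The lift of $g$ that equals $G^b$ on $U_b$ moves a point to the next copy of $S$ exactly when the point lies in $U_a$. So its translation number is the length of the part of $\Hq_g$ in the projection of $U_a$. This number lies in $[0,1]$, hence equals $\theta$. By \eqref{eq:times}, the formula
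\[
G^j(z)\mapsto\tau^nx(z)+j\theta\qquad(z\in U_a\cup U_b)
\]
defines a covering $\Hq_G\to\mathbb R/\mathbb Z$ that semiconjugates $G$ to the rotation. Its degree is the total length $\tau^n(b(1-\theta)+a\theta)=1$, so it is a homeomorphism. Finally, $\Hq_G$ has algebraic intersection number one with the crosscut $\beta^+$ of $\Delta$, as $\Hq_g$ does with $\gamma_1$. So it winds once, positively, around $0$.
\end{proof}

\subsection{Hyperbolicity}

\begin{theorem}\label{thm:hyp}
The space $E^{cu}$ is one-dimensional, and its eigenvalue has modulus greater than one.
\end{theorem}

\begin{proof}
Suppose $\dim E^{cu}\ge2$. Take a holomorphic two-parameter family $g_t\in\mathcal B$ through $f_1$ such that $t\mapsto\Xi(g_t)$ has injective differential at $0$. Lemma \ref{lem:anti} gives a holomorphic family $G_t$ through $F$ on a thin annulus $A$. Let $l=n+j$ be large. By Lemma \ref{lem:runge}, we can restrict $t$ to a line on which $Y_t=\Rn_lG_t$ is tangent to $\W$. Choose a curve $Y_t'$ in $\W$ with $Y_t'=Y_t+O(t^2)$.

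The maps $\Rn^jg_t$ and $Y_t$ are obtained by gluing the same iterates of $G_t$ in different charts. So $\Rn^jg_t=h_t^{-1}\circ Y_t\circ h_t$ near $\Hq_*$, where $h_t$ is conformal and holomorphic in $t$. By \eqref{eq:corr} and the estimates following it, $h_t$ is close to the identity. Parts (2), (3) and (1) of Lemma \ref{lem:compare}, in this order, give $\Rn(h_t^{-1}\circ Y_t'\circ h_t)\in\W$. Therefore $\Xi(\Rn^{j+1}g_t)=O(t^2)$. This is impossible, since $D\Rn$ is injective on the normal bundle of $\W$.

If $E^{cu}=0$, then $\W$ is a neighborhood of $f_*$ and contains $\Rn_nF_v$ for all $v$ near $v_*$. By Lemmas \ref{lem:bounded} and \ref{lem:lift}, all these maps $F_v$ are rotational, contrary to Theorem \ref{thm:model}.

So $\dim E^{cu}=1$. If the eigenvalue were neutral, Theorem \ref{thm:small} would give an orbit that stays arbitrarily close to $f_*$ and does not converge exponentially. By Lemma \ref{lem:bounded} it consists of rotational maps. By Lemma \ref{lem:compare}(2) and (1) it does converge exponentially, a contradiction.
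\end{proof}

\section{The stable manifold}\label{sec:stable}

It remains to show that every rotational corona near $f_*$ lies in $\W$, however distorted its quasicircle may be. We first work near $f_1$, where the rational model is available.

\begin{proposition}\label{prop:uniform}
Let $g_i$ be rotational coronas that converge to $f_1$ near $\overline{U_1}$, together with their corona structures. Then $\limsup_i\rho_l(g_i)\to0$ as $l\to\infty$.
\end{proposition}

\begin{proof}
Let $G$ be the map given by Lemma \ref{lem:anti} for $g_i$. It is rotational by Lemma \ref{lem:lift}. As $i\to\infty$, the curve $\Hq_G$ accumulates only on $L$, and $\Dil G\le1+\varepsilon$ with $\varepsilon\to0$.

Let $\varphi_k$ be the quasiconformal map that fixes $0,1,\infty$ and has the same Beltrami coefficient as $G^k$. By the definition of the family $F_v$,
\[
R_k:=\varphi_k\circ G\circ\varphi_{k+1}^{-1}=F_{v_k},\qquad v_k=\varphi_k(G(1)).
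\]
Write $R_{j,k}=R_j\circ\dots\circ R_{k-1}$, and let $m_0$ be normalized spherical area.

\medskip
\noindent\emph{Claim 1. Let $m$ be $m_0$, or normalized spherical area in any affine coordinate centered at $v_k$. For large $i$ and all $k$,}
\begin{equation}\label{eq:mean}
\int(\Dil\varphi_k^{-1}-1)\,dm\le C\varepsilon ,
\end{equation}
\emph{with $C$ independent of $i$, $k$ and $m$.}

\smallskip
First note a consequence. For $m=m_0$, this integral bounds $\int|\bar\partial\varphi_k|^2$ and the Dirichlet energy of $\varphi_k$, in the spherical metric. Normalized homeomorphisms of bounded energy are equicontinuous, by the Courant--Lebesgue lemma, and as $\varepsilon\to0$ any limit is holomorphic of degree one. So \eqref{eq:mean} forces $\varphi_k$ to be uniformly close to the identity.

We prove the claim by induction on $k$. Let $K'$ be a compact neighborhood of $K$ disjoint from $L\cup\{0,\infty\}$. Cover it by finitely many disks $D$ whose closed doubles avoid $L\cup\{0,\infty\}$. The basins are dense, so each $D$ contains a small disk $B$ that is visited at most once by any orbit of any sequence of maps $F_v$ close to $F$.

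By the inductive hypothesis, for $j<k$ the map $R_j$ is close to $F$, the set $\varphi_j(K)$ lies in $K'$, and $\varphi_j(\Hq_G)$ avoids the doubled disks. So all inverse branches of $R_{j,k}$ on a doubled disk are univalent and omit $0$, $v_k$ and $\infty$. By Koebe's theorem, their derivatives in the spherical metric of $m$ have bounded distortion on $D$. Hence the density of $(R_{j,k})_*m$ with respect to $m_0$ is at most $C\,m(R_{j,k}^{-1}B)$ on $D$. The sets $R_{j,k}^{-1}B$ are disjoint for different $j$, so
\begin{equation}\label{eq:green}
\sum_{j<k}\ \sup_{K'}\frac{d\,(R_{j,k})_*m}{dm_0}\le C_1 .
\end{equation}
The same bound holds for $m_0$ with $k$ replaced by any smaller index.

By the chain rule,
\[
\Dil\varphi_k^{-1}(z)\le(1+\varepsilon)\prod_{j<k}\bigl(1+\varepsilon\,\mathbf 1_{K'}(R_{j,k}z)\bigr).
\]
Expand the product and integrate. The coefficient of $\varepsilon^s$ is the sum, over $j_1>\dots>j_s$, of the measure of the set of points visiting $K'$ at these $s$ times. Applying \eqref{eq:green} once for each visit bounds it by $C_1^s$. Summing the geometric series proves Claim 1.

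\medskip
\noindent\emph{Claim 2. Fix a large $i$. As $k\to\infty$, we have $R_k\to F$, and $\varphi_k|_{\Hq_G}$ tends to the conjugacy from $\Hq_G$ to $\Hq$.}

\smallskip
By Theorem \ref{thm:rigid}, there is a quasiconformal map $\psi$ of the sphere that conjugates $F$ to $G$ near the curves, fixes $0,1,\infty$, and is conformal near $0$ and $\infty$. Let $\nu$ be its Beltrami coefficient, and let $w_k$ be the normalized map with coefficient $(F^k)^*\nu$. These coefficients tend to zero almost everywhere. This is clear on the basins. On $J(F)$ it follows from (J1) and (J2), since $\nu$ is invariant near $\Hq$. Hence $w_k\to\id$.

It now suffices to show that $w_k=\varphi_k\circ\psi$ on $\Hq$. This holds for $k=0$. If it holds for $k$, then $w_k(v_*)=v_k$, so $w_k\circ F\circ w_{k+1}^{-1}=R_k$. Therefore $\psi'=\varphi_{k+1}^{-1}\circ w_{k+1}$ satisfies
\[
G\circ\psi'=\varphi_k^{-1}\circ w_k\circ F .
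\]
So $(\psi')^{-1}(\Hq_G)$ is a Jordan curve in $F^{-1}(\Hq)\subset J(F)$ separating $0$ from $\infty$. Every point of $\Hq$ is joined to both $0$ and $\infty$ by rays, so this curve is $\Hq$. As $G$ is injective on $\Hq_G$, we get $\psi'=\psi$ on $\Hq$. This proves Claim 2.

\medskip
Apply the consequence of \eqref{eq:mean} in the affine coordinates centered at $v_k$. It shows that, at every scale about $v_k$, the map $\varphi_k^{-1}$ is affine up to a relative error that tends to zero with $\varepsilon$, uniformly in $k$ and in the scale. For $r\in\{a_l,b_l,e_l\}$, write
\[
G^r=\varphi_k^{-1}\circ R_{k,k+r}\circ\varphi_{k+r}
\]
and let $k\to\infty$. By Claim 2, the middle factor tends to $F^r$. In the limit, $\varphi_k$ and $\varphi_{k+r}$ both send $c_1(G)$ and $c_{1+b_l}(G)$ to the corresponding points of $F$. So in the charts $\Lambda_l$, both are close to the identity. Hence $\zeta_l(G)$ is close to $\zeta_l(F)$, and so to $\zeta_*$, once $i$ and $l$ are large, independently of each other. Finally, $\zeta_{l-n}(g_i)$ differs from $\zeta_l(G)$ by the rescaled gluing map, which is then close to the identity as well.
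\end{proof}

\begin{theorem}\label{thm:stable}
Every rotational corona sufficiently close to $f_*$ lies in $\W$.
\end{theorem}

\begin{proof}
Let $g_i\to f_*$ be rotational coronas in $\mathcal B$. We deform them into coronas that converge to $f_1$, and then return by analytic continuation.

Choose an annulus $\Omega$ slightly larger than $U$, with smooth boundary, such that $\Psi$ is a conjugacy near $\overline\Omega$. Extend $\Psi$ to a quasiconformal map of the plane equal to the identity near $\infty$, and let $\nu$ be its Beltrami coefficient. Below, quasiconformal maps are normalized to fix two points near $\infty$.

Let $X$ be the set of points whose $f_*$-orbits stay in $\overline\Omega$. These orbits lift to orbits in $J(F)$, so almost all of them converge to $\Hq_*$, by (J2). Near $\Hq_*$, the map $f_*$ is quasiconformally conjugate to $F$. So by (J1), $X$ carries only one invariant conformal structure, the standard one. In particular, $\nu=0$ almost everywhere on $X$.

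Define $\nu_i=\nu$ outside $\Omega$, and $\nu_i=(g_i^j)^*\nu$ at points that first leave $\Omega$ under $g_i$ at time $j$. Put $\nu_i=0$ elsewhere. Then $\nu_i$ is $g_i$-invariant on $\Omega$, and $\nu_i\to\nu$ in measure outside $X$. For $|t|<1/\|\nu\|_\infty$, let $\Psi_i^t$ and $\Psi^t$ have coefficients $t\nu_i$ and $t\nu$. Let $g_i^t$ and $f^t$ be the corresponding conjugates of $g_i$ and $f_*$. They are rotational and depend holomorphically on $t$.

Any limit of $\Psi_i^t$ has coefficient $t\nu$ outside $X$. It conjugates $f_*$ to a holomorphic map, so its coefficient is invariant and vanishes on $X$. Thus $\Psi_i^t\to\Psi^t$ and $g_i^t\to f^t$, locally uniformly in $t$. In particular, Proposition \ref{prop:uniform} applies to $g_i^1\to f_1$.

By \eqref{eq:conv}, Lemma \ref{lem:compare}(3) and compactness of $[0,1]$, there is an $l$ such that $\rho_l(f^t)$ is small for all $t\in[0,1]$. By Proposition \ref{prop:uniform}, we may also assume that $\rho_l(g_i^1)$ is small for all large $i$. For large $i$, the function
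\[
t\mapsto\Xi(\Rn_lg_i^t)
\]
is then holomorphic near $[0,1]$. It vanishes near $t=1$, by Lemma \ref{lem:compare}(3) and (1), so it vanishes at $t=0$.

Thus $\Rn_lg_i\in\W$, and $\Rn_lg_i\to f_*$. By Lemma \ref{lem:compare}(2), $\rho_l(g_i)\to0$. The finitely many lower levels converge by continuity, so $\rho_1(g_i)\to0$. By Lemma \ref{lem:compare}(1), $\Rn g_i\in\W$ for large $i$, and hence $g_i\in\W$.
\end{proof}

\section{Proof of the main theorem}

Section \ref{sec:operator} provides the manifold $\mathcal B$ and the compact analytic operator $\Rn$. By Theorem \ref{thm:hyp}, the fixed point $f_*$ is hyperbolic with one unstable direction, and $\W$ is its local stable manifold. Let $\mathcal U$ be a sufficiently small box around $f_*$ in an adapted norm. Then $f_*$ is the only fixed point in $\mathcal U$, which gives items (1), (2) and (4). Item (3) is Lemma \ref{lem:bounded} together with Theorem \ref{thm:stable}. \qed

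\medskip
\noindent\emph{Remark.} Our definition of a rotational corona is the one that accompanies the statement of the theorem in \cite[\S1.3]{Lim24}. Section 5 of that paper also marks such coronas with external rays. Theorem \ref{thm:stable} applies to marked coronas in particular. We neither use nor construct these markings.

\end{document}
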